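# The phase diagram for favourite sites of a random walk in a sparse random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kołodziejska proved Fréchet limit theorems for the maximal local time of a transient random walk in a sparse random environment. Her theorems require gaps of finite mean and a dominant exponent below 2, and they exclude the case where the drift and sparsity exponents coincide. We remove all three restrictions. A logarithmic correction appears on the critical line, and two non-Fréchet laws appear for gaps of infinite mean. We also obtain explicit constants, limit laws for the position of the favourite site, a quenched limit theorem, and an exact criterion for tightness at the classical scale.

## 1. Introduction and results

Let $(\xi_j,\lambda_j)_{j\in\mathbb Z}$ be i.i.d. copies of a pair $(\xi,\lambda)\in\{1,2,\dots\}\times(0,1]$, whose coordinates may be dependent. Put $S_0=0$, $S_j-S_{j-1}=\xi_j$ and $\rho_j=(1-\lambda_j)/\lambda_j$. *Block $j$* is $\{S_{j-1},\dots,S_j-1\}$. Set $\omega_{S_{j-1}}=\lambda_j$, and $\omega_x=1/2$ at all other sites.

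Under the quenched law $P_\omega$, the walk starts at $0$ and steps from $x$ to $x+1$ with probability $\omega_x$, and otherwise to $x-1$. The annealed law is $\mathbb P$. Let $T_n$ be the hitting time of $n$, let $L_x(n)$ be the number of visits to $x$ up to time $T_n$, and put
$$L_n^*=\max_x L_x(n).$$
Let $F_n$ be any site attaining this maximum.

### 1.1 Previous results

To my knowledge, the best results on $L_n^*$ are those of Kołodziejska [13, Theorems 2.1 and 2.2]. She proved annealed Fréchet limits in two cases, both with $\mathbb E\xi<\infty$.

* **(A)** For some $\alpha\in(0,2)$ and $\delta>0$: $\mathbb E\rho^\alpha=1$, $\mathbb E\rho^\alpha\log^+\rho<\infty$, $\log\rho$ is non-arithmetic, $\mathbb E\xi^{\alpha+\delta}<\infty$ and $\mathbb E(\rho\xi)^\alpha<\infty$. The scale is $n^{1/\alpha}$.
* **(B)** $\xi$ and $\rho$ are independent, the tail of $\xi$ is regularly varying of index $-\beta$ with $\beta\in[1,2)$, and $\mathbb E\rho^{\beta+\delta}<1$ for some $\delta>0$. The scale is that of $\max_{j\le n}\xi_j$.

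For $\xi\equiv1$ and uniformly elliptic environments, Dolgopyat and Goldsheid [8, Theorem 4] proved the Fréchet limit for every $\alpha>0$. Hitting times in sparse environments were studied in [4, 5, 6]. An inverse stable subordinator already appears for hitting times in [4].

### 1.2 Notation and hypotheses

Put $\eta=\xi/\lambda=\xi+\rho\xi$ and $\kappa=\max\{1+\rho,\,2\cdot\mathbf 1_{\{\xi\ge2\}}\}$. Thus $\kappa_j$ is the largest value of $1/\omega_x$ in block $j$. Define
$$D=\sum_{k\ge1}\rho_1\cdots\rho_k\,\xi_k,\qquad \Psi=\sup_{k\ge1}\rho_1\cdots\rho_{k-1}\,\kappa_k .$$
Let $\mathcal E$ be standard exponential and $U$ uniform on $(0,1)$. Let $B$ be a complex Brownian motion on $[0,1]$ with $\mathbb E|B(t)|^2=t$. When $(\xi,\lambda),D,\Psi,\mathcal E,U,B$ occur in one formula, they are independent.

**(G)** The function $\mathbb E[\xi\wedge x]$ is regularly varying of index $1-\gamma$ for some $\gamma\in(0,1]$.

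This holds with $\gamma=1$ if $\mathbb E\xi<\infty$. It holds with $\gamma=\beta\wedge1$ if the tail of $\xi$ is regularly varying of index $-\beta<0$. Set
$$N=N_n=\frac{n}{\Gamma(2-\gamma)\,\mathbb E[\xi\wedge n]} .$$
Let $\sigma$ be a subordinator with $\mathbb Ee^{-\theta\sigma(t)}=e^{-t\theta^\gamma}$, independent of the variables above, and let $\zeta=\inf\{t:\sigma(t)>1\}$. If $\gamma=1$, then $\sigma(t)=t$ and $\zeta=1$.

**(C)** For some $\alpha>0$, $\mathbb E\rho^\alpha=1$ and $m:=\mathbb E[\rho^\alpha\log\rho]\in(0,\infty)$.

**(D)** Condition (C) holds, $h(x):=\mathbb E[(\rho\xi\wedge x)^\alpha]$ is slowly varying, and $x^\alpha\mathbb P(\xi>x)=o(h(x))$.

The word *arithmetic* refers to the law of $\log\rho$ given $\rho>0$. Put
$$H(x)=\mathbb E\big[((\rho\xi+\rho D)\wedge x)^\alpha-(\rho D\wedge x)^\alpha\big],\qquad \vartheta=\mathbb E\big(\kappa^\alpha-(\rho\Psi)^\alpha\big)_+ .$$
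We show below that, under (D), $0<\vartheta<\infty$, and that $H\sim h$ if $h$ is unbounded. If $h$ is bounded, $H$ increases to
$$H(\infty)=\mathbb E[\rho^\alpha((\xi+D)^\alpha-D^\alpha)]\in(0,\infty).$$

**(S)** The tail of $\eta$ is regularly varying of index $-\beta<0$, and $\mathbb E\rho^{\beta'}<1$ for some $\beta'>\beta$. As $x\to\infty$, the law of $\lambda$ given $\eta>x$ converges weakly to the law of some $\Lambda\in[0,1]$.

With $\Lambda,\Psi,B$ independent, put
$$Y=\max\Big\{2\Lambda\sup_{t\le1}|B(t)|^2,\ |B(1)|^2,\ (1-\Lambda)\Psi|B(1)|^2\Big\}.$$

### 1.3 New results

**Theorem 1 (dominant or critical drift).** *Assume (G), (D) and non-arithmeticity. Choose $b_n\to\infty$ such that*
$$N_n\,\frac{\Gamma(\alpha)\vartheta}{m}\,\frac{H(b_n)}{b_n^{\alpha}}\longrightarrow1 .$$

*(a) Under $\mathbb P$,*
$$(L_n^*/b_n,\ F_n/n)\Rightarrow\big((\zeta/\mathcal E)^{1/\alpha},\ \sigma(U\zeta)\big).$$
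*In particular, for $x>0$,*
$$\mathbb P(L_n^*\le xb_n)\to\mathbb Ee^{-\zeta x^{-\alpha}}=\sum_{k\ge0}\frac{(-x^{-\alpha})^k}{\Gamma(1+k\gamma)} .$$

*(b) The random distribution functions $x\mapsto P_\omega(L_n^*\le xb_n)$, $x>0$, converge in finite-dimensional distributions to $x\mapsto\prod_j(1-e^{-x/y_j})$. Here, given $\zeta$, $\{y_j\}$ is a Poisson process on $(0,\infty)$ with intensity $\zeta\,y^{-\alpha-1}dy/\Gamma(\alpha)$.*

**Theorem 2 (dominant sparsity).** *Assume (S).*

*(a) If (G) holds with $\gamma=1$ and $N_n\mathbb P(\eta>a_n)\to1$, then*
$$(L_n^*/a_n,\ F_n/n)\Rightarrow\big((\mathbb EY^\beta/\mathcal E)^{1/\beta},\ U\big).$$

*(b) If $\beta<1$ and $\Lambda>0$ a.s., then (G) holds with $\gamma=\beta$, and*
$$L_n^*/n\Rightarrow\sup_iP_i\widehat Y_i<\infty .$$
*Here $(P_i)$ are the ranked lengths of the components of $[0,1]\setminus\overline{\operatorname{range}\sigma}$. The $\widehat Y_i$ are i.i.d., independent of $\sigma$, with law given by $\mathbb Eg(\widehat Y)=\mathbb E[\Lambda^\beta g(Y/\Lambda)]/\mathbb E\Lambda^\beta$.*

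The sequence $(P_i)$ has the Poisson–Dirichlet law $\mathrm{PD}(\beta,0)$ [15].

**Theorem 3 (sharpness).** *Assume (C) and $\mathbb E\xi<\infty$.*

*(a) In the non-arithmetic case, $L_n^*/n^{1/\alpha}$ is tight if and only if*
$$\mathbb E(\rho\xi)^\alpha<\infty\quad\text{and}\quad\sup_{x>0}x^\alpha\mathbb P(\xi>x)<\infty .$$
*If in addition $\xi$ and $\rho$ are independent, it has a Fréchet limit if and only if $\mathbb E\xi^\alpha<\infty$.*

*(b) In the arithmetic case with span $d$, assume (D) with $h$ bounded. There is a positive continuous $d$-periodic function $\tilde p$ such that, for $x>0$,*
$$\mathbb P(L_n^*\le xn^{1/\alpha})-\exp\{-x^{-\alpha}\tilde p(\log(xn^{1/\alpha}))\}\to0 .$$
*The function $\tilde p$ can be non-constant, and then $L_n^*/n^{1/\alpha}$ has no limit law.*

Theorem 1 contains case (A). It identifies the constant of [13, Theorem 2.1] as $\Gamma(\alpha)\vartheta H(\infty)/(m\mathbb E\xi)$. Theorem 2(a) contains case (B). Theorem 3(b) treats the arithmetic case, which was left open in [13].

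### 1.4 The phase diagram

Suppose that $\xi$ and $\rho$ are independent, that (C) and non-arithmeticity hold, and that the tail of $\xi$ is regularly varying of index $-\beta$. Then Theorems 1 and 2 cover **every** pair $(\alpha,\beta)\in(0,\infty)^2$.

* If $\alpha<\beta$, then (D) holds with $h$ bounded.
* If $\alpha=\beta$, Karamata's theorem shows that $h_\xi(x)=\mathbb E(\xi\wedge x)^\alpha$ is slowly varying and that $x^\alpha\mathbb P(\xi>x)=o(h_\xi(x))$. Moreover $h(x)=\mathbb E[\rho^\alpha h_\xi(x/\rho);\rho>0]\sim h_\xi(x)$ by dominated convergence, with dominating variable $1\vee\rho^\alpha$. So (D) holds.
* If $\alpha>\beta$, Breiman's lemma gives (S), with $\Lambda$ distributed as $\lambda$ biased by $\lambda^{-\beta}$. The same argument applies under (B).

For $\mathbb P(\xi>x)\sim cx^{-\beta}$, the scales and limit laws are:

| | $\beta>1$ | $\beta=1$ | $\beta<1$ |
|---|---|---|---|
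| $\alpha<\beta$ | $n^{1/\alpha}$, Fréchet | $(n/\log n)^{1/\alpha}$, Fréchet | $n^{\beta/\alpha}$, Mittag-Leffler mixture |
| $\alpha=\beta$ | $(n\log n)^{1/\alpha}$, Fréchet | $n$, Fréchet | $n(\log n)^{1/\alpha}$, Mittag-Leffler mixture |
| $\alpha>\beta$ | $n^{1/\beta}$, Fréchet | $n/\log n$, Fréchet | $n$, Poisson–Dirichlet maximum |

Of these nine cells, [13] covers the top left when $\alpha<2$ and the bottom left when $\beta<2$. For dependent pairs, (D) and (S) are sufficient conditions and do not exhaust all joint laws.

### 1.5 Method

We represent the local times exactly as the squared modulus of a conditionally Gaussian field. This is a discrete form of the Ray–Knight theorem, derived from the branching structure used in [12]. The field satisfies a linear recursion, which replaces the second-moment branching estimates of [13].

Section 3 adapts Goldie's implicit renewal method [10]. The critical perpetuity tail for a regularly varying additive term is due to Damek and Kołodziejek [7]; we prove the variant that we need. The declumping in Section 4 is in the spirit of [11]. The variable $\Psi$, the constant $\vartheta$ and the division into large and small blocks come from [13]. Standard facts on regular variation are taken from [3].

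## 2. A Gaussian representation

Under the hypotheses of each theorem, the Jensen and Cauchy–Schwarz inequalities give $s\in(0,1]$ with $\mathbb E\rho^s<1$ and $\mathbb E\eta^s<\infty$. Note that
$$1\le\kappa\le\eta,\qquad \kappa\le 2(1+\rho),\qquad \kappa\xi\le2\eta .$$
By subadditivity, $\mathbb ED^s$ and $\mathbb E\Psi^s$ are finite. The walk is transient to $+\infty$, since $\mathbb E\log\rho<0$ and $\mathbb E\log\xi<\infty$ [14, Theorem 3.1]. Negative sites therefore receive finitely many visits in total, and only the sites $0\le x<n$ matter.

We write "whp" for "with probability tending to one". Put
$$r=\lceil\log^2n\rceil,\qquad \nu=\nu_n=\min\{j:S_j\ge n\}.$$
Then $(\mathbb E\rho^s)^r$ decays faster than any power of $n$. Under (G), $N=n^{\gamma+o(1)}$, and Karamata's Tauberian theorem gives
$$N\,\mathbb E[1-e^{-\theta\xi/n}]\to\theta^\gamma\qquad(\theta\ge0).\tag{1}$$
Hence $S_{\lfloor Nt\rfloor}/n$ converges to $\sigma(t)$ in finite-dimensional distributions, and $\nu/N\Rightarrow\zeta$.

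Give the walk independent standard exponential holding times. Let $\ell_x(n)$ be the time it spends at $x$ before reaching $n$, and let $\ell_x(\infty)$ be the total time.

Let $(B_j)_{j\in\mathbb Z}$ be independent copies of $B$, independent of the environment. Put $Q_j=\sup_t|B_j(t)|$; these variables have all moments. For $j\ge1$, put $\xi_j'=(S_j\wedge n)-(S_{j-1}\wedge n)$. For $x=(S_j\wedge n)-i$ with $1\le i\le\xi_j'$, define
$$\Phi(x)=\omega_x^{-1/2}\Big(\sqrt{\xi_j'}\,B_j(i/\xi_j')+\sum_{k>j}\sqrt{\rho_{j+1}\cdots\rho_k\,\xi_k'}\;B_k(1)\Big).\tag{2}$$
We allow $n=\infty$, in which case $\xi'_j=\xi_j$.

**Lemma 4.** *Given the environment, $(\ell_x(n))_{0\le x<n}$ has the law of $(|\Phi(x)|^2)_{0\le x<n}$, for every $n\le\infty$.*

*Proof.* Let $n<\infty$, and write $\rho(x)=(1-\omega_x)/\omega_x$. Construct the walk from independent Poisson clocks. Site $x$ has a right clock of rate $\omega_x$ and a left clock of rate $1-\omega_x$, and both run only while the walk is at $x$.

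Let $d_x$ be the number of left jumps from $x$ before reaching $n$, so $d_n=0$. For $0\le x<n$ there are $d_{x+1}+1$ right jumps from $x$, and the last jump from $x$ is to the right. Thus $\ell_x(n)$ is the time of ring number $d_{x+1}+1$ of the right clock, and $d_x$ counts the left rings up to that time.

Put $t_x=\omega_x\ell_x(n)$ and $t_n=0$. Given $(t_y)_{y>x}$, the variable $d_{x+1}$ is Poisson with mean $\mu=\rho(x+1)t_{x+1}$. Given also $d_{x+1}$, the variable $t_x$ is Gamma$(d_{x+1}+1,1)$. Therefore
$$E_\omega[e^{-\theta t_x}\mid(t_y)_{y>x}]=\frac1{1+\theta}\exp\Big(-\frac{\theta\mu}{1+\theta}\Big).$$
This is the Laplace transform of $|v+B(1)|^2$ when $|v|^2=\mu$.

On the other hand, put $W_x=\sqrt{\omega_x}\,\Phi(x)$ and $W_n=0$. By (2), the variables $W_x-\sqrt{\rho(x+1)}\,W_{x+1}$ are independent copies of $B(1)$. So $(t_x)$ and $(|W_x|^2)$, read from right to left, are Markov chains with the same initial value and the same transitions.

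As $n\to\infty$, we have $\ell_x(n)\uparrow\ell_x(\infty)$, and the Gaussian covariances converge. This gives the case $n=\infty$. ∎

**Lemma 5.** *The following hold whp.*

1. *$|\sqrt{\ell_x(n)}-\sqrt{L_x(n)}|\le\sqrt{2\log n}$ for all $0\le x<n$.*
2. *$\ell_x(n)=\ell_x(\infty)$ for all $x$ in the blocks $1\le j<\nu-r$.*

*Proof.* Given the discrete walk, $\ell_x(n)$ is Gamma$(k,1)$ with $k=L_x(n)$. Its Chernoff exponent at $y$ is
$$y-k-k\log(y/k)\ge(\sqrt y-\sqrt k)^2 .$$
So the first assertion fails with probability at most $2n\cdot n^{-2}$.

By Lemma 4, the quenched mean number of visits to $S_j-1$ after time $T_{S_{j+r}}$ is at most $\kappa_j\sum_{k>j+r}\rho_{j+1}\cdots\rho_k\xi_k$. Since $1\wedge y\le y^s$, the annealed probability of such a visit is at most $C(\mathbb E\rho^s)^r$. Summing over $j\le n$ proves the second assertion. ∎

## 3. Tail estimates

Let $Z=D\mathcal E$ and $f(x)=\mathbb P(Z>x)=\mathbb Ee^{-x/D}$. Put $\bar F(x)=x^{-\alpha}H(x)$.

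**Lemma 6.** *Assume (C) and that $h$ is slowly varying. Then $H$ is nondecreasing. If $h$ is unbounded, then $H\sim h$; otherwise $0<H(\infty)<\infty$. In the non-arithmetic case,*
$$f(x)\sim p_0(\log x)\,\bar F(x)\tag{3}$$
*with $p_0\equiv\Gamma(\alpha)/m$. In the arithmetic case with span $d$ and $h$ bounded, (3) holds with a positive continuous $d$-periodic $p_0$.*

*Proof.* Let $\psi(y)=\mathbb P(\rho\xi+\rho D>y\ge\rho D)$. By Fubini's theorem,
$$H(x)=\alpha\int_0^xy^{\alpha-1}\psi(y)\,dy .$$
This gives monotonicity, the formula for $H(\infty)$, and $H(\infty)>0$.

*Comparison of $H$ and $h$.* The random variable in the definition of $H(x)$ is nonnegative and at least $(\rho\xi\wedge x)^\alpha-(\rho D)^\alpha$. Restricting to $\{D\le K\}$ gives
$$H(x)\ge\mathbb P(D\le K)\,(h(x)-K^\alpha).\tag{4}$$
If $\alpha\le1$, subadditivity gives $H\le h$. If $\alpha>1$, use
$$(a+b)^\alpha-b^\alpha\le(1+\varepsilon)a^\alpha+C_\varepsilon ab^{\alpha-1}$$
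with $a=\rho\xi\wedge x$ and $b=\rho D\wedge x$. Hölder's inequality and $\mathbb E\rho^\alpha=1$ yield
$$H(x)\le(1+\varepsilon)h(x)+C_\varepsilon\,\mathbb E[D^{\alpha-1}]\,h(x)^{1/\alpha}.$$
Here $\mathbb ED^{\alpha-1}<\infty$, because $\mathbb E\rho^{\alpha-1}<1$ and $\mathbb P(\rho\xi>x)\le x^{-\alpha}h(x)$. These bounds prove the assertions about $H$. In particular, $H$ is slowly varying.

*A renewal equation.* Write $\Pi_k=\rho_1\cdots\rho_k$. Since $\rho\xi+\rho D$ has the law of $D$ and $\Pi_k\to0$, telescoping gives
$$\mathbb P(D>y)=\sum_{k\ge0}\mathbb E\psi(y/\Pi_k),\qquad \psi(\infty):=0 .$$
Put $g(t)=e^{\alpha t}\psi(e^t)$ and $\chi(t)=e^{(\alpha+1)t-e^t}$. Let $\mathcal U$ be the renewal measure of the probability law $\mathbb E[\rho^\alpha;\log\rho\in dt]$, which has mean $m$. Substituting $y=e^t/\mathcal E$ and averaging, we get
$$e^{\alpha t}f(e^t)=(g*w)(t),\qquad w=\chi*\mathcal U .$$

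The function $\chi$ is directly Riemann integrable, with integral $\Gamma(\alpha+1)$. By the renewal theorem on the line [9, XI.9], $w$ is bounded, and in the non-arithmetic case $w(t)\to\Gamma(\alpha+1)/m$ as $t\to\infty$. Also $\chi(t)\le Ce^{\alpha t/2}$, so
$$w(t)\le Ce^{\alpha t/2}\sum_k(\mathbb E\rho^{\alpha/2})^k\le C'e^{\alpha t/2}.$$

For fixed $A$, it follows that
$$\int_{t-A}^\infty g(y)w(t-y)\,dy\le C_A\sum_{i\ge0}e^{-\alpha i/2}\big(H(e^{t-A+i+1})-H(e^{t-A+i})\big)=o(H(e^t)).$$
The last step uses slow variation for each term and Potter's bound for domination. On the remaining range, $\int_{-\infty}^{t-A}g\sim H(e^t)/\alpha$, and $w(t-y)$ is uniformly close to $\Gamma(\alpha+1)/m$ when $A$ is large. This proves (3) in the non-arithmetic case.

In the arithmetic case, the renewal theorem gives $w(t)-w_d(t)\to0$, where
$$w_d(t)=\frac dm\sum_{i\in\mathbb Z}\chi(t+id).$$
If $h$ is bounded, then $g$ is integrable. Dominated convergence gives (3) with $p_0=(g*w_d)/H(\infty)$. ∎

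For the rest of this section and in Section 4, assume (G) and (D), and that one of the two cases of (3) holds. Since $h(x)-h(x/2)\ge(1-2^{-\alpha})x^\alpha\mathbb P(\rho\xi>x)$, condition (D) implies
$$\mathbb P(\eta>x)=o(\bar F(x)).\tag{5}$$
Since $H$ is nondecreasing, for all large $u$ and all $y\ge1$ we have
$$f(u/y)+\mathbb P(\eta>u/y)\le Cy^\alpha\bar F(u).\tag{6}$$

For $a,b>0$ define
$$q(u;a,b)=\mathbb P(\kappa Z>au,\ \rho\Psi Z\le bu),\qquad q(u)=q(u;1,1).$$

**Lemma 7.** *As $u\to\infty$, $q(u;a,b)/\bar F(u)-p_{a,b}(\log u)\to0$, where $p_{a,b}(t)$ is jointly continuous in $(a,b,t)$ and has every period that $p_0$ has. The function $p=p_{1,1}$ is positive. In the non-arithmetic case, $p\equiv\Gamma(\alpha)\vartheta/m$.*

*Proof.* With $f(\infty)=0$, we have $q(u;a,b)=\mathbb E\big(f(au/\kappa)-f(bu/(\rho\Psi))\big)_+$. Put $f_t(y)=y^{-\alpha}p_0(t+\log y)$ and $f_t(\infty)=0$. Since $\mathbb E\kappa^\alpha<\infty$, (3), (6) and dominated convergence give the convergence and the continuity, with
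$$p_{a,b}(t)=\mathbb E\big(f_t(a/\kappa)-f_t(b/(\rho\Psi))\big)_+ .\tag{7}$$

Each $f_t$ is a pointwise limit of rescalings of the convex function $f$. It is positive and vanishes at infinity, so it is strictly decreasing. It therefore suffices to show that $\mathbb P(\kappa>\rho\Psi)>0$.

The variable $\Psi$ has the law of $\kappa\vee\rho\Psi$. If $\kappa\le\rho\Psi$ a.s., then $\Psi$ has the law of $\rho\Psi$. It then has the law of $\Pi_k$ times an independent copy of $\Psi$, for every $k$. This is impossible, because $\Pi_k\to0$ and $\Psi\ge1$. ∎

## 4. Poisson approximation

For $j\in\mathbb Z$ and $v\in\mathbb C$, define
$$V_j=\sum_{k\ge j}\sqrt{\rho_j\cdots\rho_k\xi_k}\,B_k(1),\qquad \phi_j(v)=\max_{1\le i\le\xi_j}\omega_{S_j-i}^{-1/2}\big|v+\sqrt{\xi_j}B_j(i/\xi_j)\big| ,$$
and put $M_j=\phi_j(V_{j+1})^2$. These form stationary sequences, and $|V_j|^2$ has the law of $Z$. By Lemma 4, $(M_j)_{j\ge1}$ has the law of the sequence of block maxima of $\ell_\cdot(\infty)$, jointly with the environment.

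The triangle inequality gives
$$\begin{gathered}\big|\phi_j(v+v')-\sqrt{\kappa_j}|v|\big|\le\phi_j(v'),\qquad|\phi_j(v+v')-\phi_j(v')|\le\sqrt{\kappa_j}|v|,\\ \big||V_j|-\sqrt{\rho_j}|V_{j+1}|\big|\le\phi_j(0)\le\sqrt{2\eta_j}\,Q_j .\end{gathered}\tag{8}$$
Taking $i=\xi_j$ in the definition of $\phi_j$ shows that $|V_j|^2\le M_j$.

The next proposition gives the limit law of the maxima. It also shows that they are asymptotically independent of the block lengths, even on the critical line.

**Proposition 8.** *Let $0=t_0<\dots<t_l$ and $J_k=(Nt_{k-1},Nt_k]\cap\mathbb Z$. Let $\theta_k\ge0$, and let $u_{n,k}\to\infty$ satisfy $Nq(u_{n,k})\to\tau_k\in(0,\infty)$. Then*
$$\mathbb E\prod_{k=1}^l\Big(e^{-\theta_k\sum_{j\in J_k}\xi_j/n}\,\mathbf 1\{\max_{j\in J_k}M_j\le u_{n,k}\}\Big)\to\exp\Big(-\sum_{k=1}^l(t_k-t_{k-1})(\theta_k^\gamma+\tau_k)\Big).$$

*Proof.* In Steps 1–4 we fix $k$ and write $u,\theta,\tau$. By Lemma 7, $N\bar F(u)$ is bounded away from $0$ and $\infty$, so $u=n^{\gamma/\alpha+o(1)}$. By (5), (6), (8) and dominated convergence, for each $\varepsilon>0$,
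$$\mathbb P(\phi_0(0)^2>\varepsilon u)=o(1/N),\qquad\mathbb P(\kappa Z>\varepsilon u)+\mathbb P(M_0>\varepsilon u)=O(1/N).\tag{9}$$

*Step 1: finite range.* Define $\widetilde M_j$ like $M_j$, but keep only the terms of $V_{j+1}$ with index at most $j+r$. By (8),
$$\mathbb P\big(|\widetilde M_j^{1/2}-M_j^{1/2}|>1\big)\le\mathbb E\big(\kappa_j\rho_{j+1}\cdots\rho_{j+r}|V_{j+r+1}|^2\big)^s\le C(\mathbb E\rho^s)^r .\tag{10}$$
The hypothesis on $u$ is unchanged if $u$ is replaced by $(\sqrt u\pm1)^2$. So it suffices to prove the proposition for $\widetilde M_j$.

Let $\mathcal E_j$ be further independent standard exponentials, and set
$$A_j=\{\widetilde M_j>u,\ \widetilde M_i\le u\text{ for }j-r\le i<j\},\qquad C_j=\{\mathcal E_j\le\theta\xi_j/n\}.$$
By (1), $N\mathbb P(C_j)\to\theta^\gamma$.

*Step 2: the blocks to the left of block $0$.* Let $\Psi^-=\sup_{j<0}\kappa_j\rho_{j+1}\cdots\rho_{-1}$, which is a copy of $\Psi$. Let $\Psi_r^-$ be the same supremum over $-r\le j<0$. The terms tend to $0$ a.s. and $\Psi^-\ge1$, so $\Psi^-_r=\Psi^-$ whp.

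For $j<0$ write
$$V_{j+1}=V_{j+1}^0+\sqrt{\rho_{j+1}\cdots\rho_{-1}}\,V_0,\qquad R=\max_{-2r\le j<0}\phi_j(V^0_{j+1}).$$
The variables $R,\Psi^-,\Psi_r^-$ depend only on negative indices. Since $\phi_j(v)\le\sqrt{2\eta_j}(Q_j+|v|)$, we have $\mathbb ER^{2s}\le Cr$. Hence $R/\sqrt u\to0$ in probability. By (8),
$$\Big|\max_{-r\le j<0}\sqrt{M_j}-\sqrt{\Psi_r^-}\,|V_0|\Big|\le R,\qquad\max_{-2r\le j\le0}\sqrt{M_j}\le\sqrt{\Psi^-M_0}+R.\tag{11}$$

*Step 3: $N\mathbb P(A_0)\to\tau$.* Take $Z=|V_1|^2$. Fix $\varepsilon\in(0,1/2)$ and $K\ge1$. The events
$$\mathcal B=\{\kappa_0Z>u/4\},\qquad\mathcal G=\{\Psi_r^-=\Psi^-\le K,\ R\le\varepsilon\sqrt u/4\}$$
are independent. So $\limsup N\mathbb P(\mathcal B\setminus\mathcal G)\le C\,\mathbb P(\Psi>K)$.

By (9) and (10), outside an event of probability $o(1/N)$ we have $\phi_0(0)\le\varepsilon\sqrt{u/K}/4$ and $|\widetilde M_j^{1/2}-M_j^{1/2}|\le1$ for $-r\le j\le0$. Suppose these bounds hold and $n$ is large. Then $A_0$ implies $\mathcal B$. On $\mathcal G$, (8) and (11) give
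$$\big|\widetilde M_0^{1/2}-\sqrt{\kappa_0Z}\big|\le\varepsilon\sqrt u,\qquad\Big|\max_{-r\le j<0}\widetilde M_j^{1/2}-\sqrt{\rho_0\Psi^-Z}\Big|\le\varepsilon\sqrt u .$$
Consequently
$$q(u;(1+\varepsilon)^2,(1-\varepsilon)^2)-e_n\le\mathbb P(A_0)\le q(u;(1-\varepsilon)^2,(1+\varepsilon)^2)+e_n,$$
where $\limsup Ne_n\le C\,\mathbb P(\Psi>K)$. Let $n\to\infty$, then $K\to\infty$, then $\varepsilon\to0$, and use Lemma 7.

*Step 4: long blocks and high local times occur separately.* We claim that
$$\sum_{|j|\le2r}\mathbb P(C_0\cap A_j)=o(1/N).\tag{12}$$
For $j>0$, $\widetilde M_j$ is independent of $C_0$, so these terms contribute $O(r/N^2)$.

The events $A_i$ and $A_j$ are disjoint when $0<|i-j|\le r$. Thus at most two of the events $A_j$ with $-2r\le j\le0$ occur, and it suffices to bound their union. We have $\sqrt{M_0}\le\sqrt{2\eta_0}(Q_0+|V_1|)$, and $C_0$ is independent of $(Q_0,V_1,\Psi^-,R)$. By (10) and (11), the probability that $C_0$ and this union both occur is at most
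$$\mathbb P(\eta>\varepsilon u)+\mathbb P(C_0)\,\mathbb P\Big(\sqrt{2\varepsilon\Psi^-}(Q_0+|V_1|)+\frac{R+1}{\sqrt u}>1\Big)+o(1/N).$$
Multiply by $N$, let $n\to\infty$ using (5), and then let $\varepsilon\to0$. This proves (12).

*Step 5: conclusion.* We use the following form of [2, Theorem 1]. Suppose that each of finitely many indicators $I_j$ is independent of the family of those outside a neighbourhood $\mathcal N_j\ni j$. Then
$$\Big|\mathbb P\Big(\sum_jI_j=0\Big)-e^{-\sum_j\mathbb EI_j}\Big|\le\sum_j\sum_{i\in\mathcal N_j}\mathbb EI_i\,\mathbb EI_j+\sum_j\sum_{i\in\mathcal N_j\setminus\{j\}}\mathbb E[I_iI_j].$$

Delete the first $2r$ indices of each $J_k$. For the remaining $j\in J_k$, put $I_j=\mathbf 1_{A_j\cup C_j}$, using the parameters $u_{n,k},\theta_k$. Take $\mathcal N_j=\{i:|i-j|\le2r\}$. By Steps 1, 3 and 4,
$$\sum_j\mathbb EI_j\to\sum_k(t_k-t_{k-1})(\tau_k+\theta_k^\gamma).$$

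The first error sum is $O(r/N)$. For the second, let $i\ne j$. The event $A_i\cap A_j$ is empty if $|i-j|\le r$. Otherwise it has probability $O(N^{-2})$, because $\widetilde M_i$ and $\widetilde M_j$ are independent. Also $\mathbb P(C_i\cap C_j)=O(N^{-2})$, and (12) controls the mixed terms. So both error sums tend to $0$.

Finally, the expectation in the proposition, with $\widetilde M_j$ in place of $M_j$, is the probability that no $C_j$ occurs and no $\widetilde M_j$ exceeds its level. The probability that either happens at a deleted index is $O(r/N)$. Outside that event, the first exceedance in any $J_k$ produces an event $A_j$. So the expectation equals $\mathbb P(\sum_jI_j=0)+o(1)$. ∎

## 5. Proof of Theorem 1

Take a Poisson process $\{(t_i,y_i)\}$ on $(0,\infty)^2$ with intensity $dt\,\alpha y^{-\alpha-1}dy$, independent of $\sigma$. Put $\mathcal M(I)=\sup\{y_i:t_i\in I\}$. Let $\mathcal L_n(I)$ be the maximum of $L_x(n)$ over the sites $0\le x<n$ lying in blocks $j$ with $j/N\in I$. Empty maxima are $0$.

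**Lemma 9.** *Let $\alpha>0$ and $b_n\to\infty$. Suppose that, jointly over rational $t\ge0$ and intervals $I=(c,c']$ with nonnegative rational endpoints,*
$$\big(\mathcal L_n(I)/b_n,\ S_{\lfloor Nt\rfloor}/n\big)\Rightarrow\big(\mathcal M(I\cap(0,\zeta]),\ \sigma(t)\big).\tag{13}$$
*Then $(L_n^*/b_n,F_n/n)\Rightarrow((\zeta/\mathcal E)^{1/\alpha},\sigma(U\zeta))$.*

*Proof.* By Skorokhod's representation theorem, we may assume almost sure convergence. Since $\sigma$ is strictly increasing, $\nu/N\to\zeta$. Hence $L_n^*/b_n\to\mathcal M((0,\zeta])$.

This supremum is attained at a unique time $t^*$. Given $\sigma$, the pair $(\mathcal M((0,\zeta]),t^*)$ has the law of $((\zeta/\mathcal E)^{1/\alpha},U\zeta)$. For rational $c<t^*<c'$, all favourite sites eventually lie in $[S_{\lfloor Nc\rfloor},S_{\lfloor Nc'\rfloor})$. The path $\sigma$ has countably many jumps, so it is a.s. continuous at $t^*$. Thus $F_n/n\to\sigma(t^*)$. ∎

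*Proof of Theorem 1(a).* Realise $M_j$ as the maximum of $\ell_\cdot(\infty)$ on block $j$. By Lemma 7, $Nq(xb_n)\to x^{-\alpha}$. Proposition 8 and the continuity theorem for Laplace transforms give the joint convergence
$$\Big(\max_{j/N\in I}M_j/b_n,\ S_{\lfloor Nt\rfloor}/n\Big)\Rightarrow(\mathcal M(I),\sigma(t)).$$
Jointly with this, $\nu/N\Rightarrow\zeta$. By Lemma 5, whp,
$$\max_{j/N\in I,\ j<\nu-r}\sqrt{M_j}-\sqrt{2\log n}\ \le\ \sqrt{\mathcal L_n(I)}\ \le\max_{j/N\in I,\ j\le\nu}\sqrt{M_j}+\sqrt{2\log n}.\tag{14}$$

The monotone process $t\mapsto\mathcal M(I\cap(0,t])$ has no fixed discontinuities and is independent of $\zeta$. It is therefore a.s. continuous at $\zeta$. Since $r=o(N)$ and $\log n=o(b_n)$, bracketing $\zeta$ between rationals in (14) gives (13). Lemma 9 now applies. The series in the theorem follows from the standard moment formula $\mathbb E\zeta^k=k!/\Gamma(1+k\gamma)$. ∎

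*Proof of Theorem 1(b).* All variables lie in $[0,1]$, so it suffices to prove convergence of mixed moments. Fix $x_1,\dots,x_l>0$, with repetitions allowed. Then $\mathbb E\prod_iP_\omega(L_n^*\le x_ib_n)$ is the probability that $l$ conditionally independent walks in one environment satisfy their respective bounds.

Apply Lemmas 4 and 5 to each walk. In Section 4, take $B_j$ to be $\mathbb C^l$-valued with independent coordinates, and replace $|v|$ by the norm $\|v\|=\max_i|v_i|/\sqrt{x_i}$. Then $Z$ becomes $D\max_i(\mathcal E_i/x_i)$. Write $x_A=\sum_{i\in A}x_i$ for $A\subseteq\{1,\dots,l\}$. By inclusion–exclusion, the tail of the new $Z$ is
$$\sum_{A\ne\emptyset}(-1)^{|A|+1}f(ux_A)\sim c\,f(u),\qquad c=\sum_{A\ne\emptyset}(-1)^{|A|+1}x_A^{-\alpha}\ge x_1^{-\alpha}.$$
Thus (3) and Lemma 7 hold with the constant $p_0$ multiplied by $c$.

Apart from this tail, Section 4 uses only the norm inequalities (8), the bound $\|V_j\|^2\le M_j$, moment bounds and independence between blocks. All of these remain valid. The argument for (a) therefore shows that the mixed moment tends to $\mathbb Ee^{-c\zeta}$.

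The corresponding moment of the proposed limit is
$$\mathbb E\exp\Big(-\frac{\zeta}{\Gamma(\alpha)}\int_0^\infty\Big(1-\prod_i(1-e^{-x_i/y})\Big)y^{-\alpha-1}dy\Big)=\mathbb Ee^{-c\zeta},$$
because $\int_0^\infty e^{-x/y}y^{-\alpha-1}dy=\Gamma(\alpha)x^{-\alpha}$. ∎

## 6. Proof of Theorem 2

By (S), the law of $(\eta/x,\lambda)$ given $\eta>x$ converges to that of a Pareto$(\beta)$ variable and an independent copy of $\Lambda$. Since $\xi=\lambda\eta$, in case (b) we obtain
$$\mathbb P(\xi>x)\sim\mathbb E[\Lambda^\beta]\,\mathbb P(\eta>x).$$
So (G) holds with $\gamma=\beta$ in that case.

Put $a=a_n$ in case (a) and $a=n$ in case (b). In both cases $N\mathbb P(\eta>a)\to c\in(0,\infty)$, and $\log n=o(a)$. By Lemma 4 and the first part of Lemma 5, we may replace $L_x(n)$ by $|\Phi(x)|^2$. Also $\mathbb EY^\beta<\infty$, because $\mathbb E\Psi^{\beta'}\le\mathbb E\kappa^{\beta'}/(1-\mathbb E\rho^{\beta'})$.

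Write $\Phi=\sum_{k\le\nu}\Phi_k$, where $\Phi_k$ collects the terms of (2) involving $B_k$. Fix $\varepsilon>0$ and $K>1$. Call $k$ *large* if $\eta_k>\varepsilon a$, and *small* otherwise. We work on $\{\nu\le KN\}$. Since $\nu/N$ is tight, this restriction disappears when we let $K\to\infty$ at the end.

*Step 1: small blocks are negligible.* Let $\Phi^\circ$ be the sum of the $\Phi_k$ over small $k$, and put $\eta_k^\circ=\eta_k\mathbf 1_{\{\eta_k\le\varepsilon a\}}$. On block $j$,
$$|\Phi^\circ|\le\sqrt{2\eta_j^\circ}\,Q_j+\sqrt{\kappa_j}\,|G_j| .$$
Here, given the environment, $G_j$ is a centred complex Gaussian variable with variance at most
$$D_j^\circ=\sum_{k>j}\rho_{j+1}\cdots\rho_{k-1}\eta_k^\circ .$$
The variable $D_j^\circ$ is independent of $\kappa_j$. Minkowski's inequality (subadditivity if $\beta'<1$) and Karamata's theorem give, for large $n$,
$$\mathbb E(D_j^\circ)^{\beta'}\le C\,\mathbb E(\eta_1^\circ)^{\beta'}\le C'\varepsilon^{\beta'-\beta}a^{\beta'}/N .$$
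By Markov's inequality and a union bound over $j\le KN$, for every $\delta>0$,
$$\limsup_n\mathbb P\big(\max_x|\Phi^\circ(x)|^2>\delta a,\ \nu\le KN\big)\le CK\delta^{-\beta'}\varepsilon^{\beta'-\beta}.\tag{15}$$

*Step 2: large blocks do not interact.* Let $\mathcal I$ be the set of large indices in $[1,KN]$. Each index is large with probability $O(1/N)$, independently of the others. So $|\mathcal I|$ is tight, and whp the *windows* $\{k-r,\dots,k\}$, $k\in\mathcal I$, are disjoint sets of positive integers.

The field $\Phi_k$ vanishes on the blocks $j>k$. The maximum of $|\Phi_k|^{2s}$ over the blocks $j<k-r$ has expectation at most $C(\mathbb E\rho^s)^r$. So whp $|\Phi_k|\le1$ outside its window, for all $k\in\mathcal I$.

Consequently, up to an error of at most $|\mathcal I|+\max|\Phi^\circ|$, the field $\Phi$ equals $\Phi_k$ on the window of $k\in\mathcal I$ and equals $0$ outside the windows.

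Put $\Psi_{k,r}=\max_{k-r\le j<k}\kappa_j\rho_{j+1}\cdots\rho_{k-1}$. By (2), the maximum of $|\Phi_k|^2$ over its window is
$$\mathcal Y_k=\frac{\xi_k'}{\lambda_k}\max\Big\{2\lambda_k\max_{1\le i<\xi_k'}|B_k(i/\xi_k')|^2,\ |B_k(1)|^2,\ (1-\lambda_k)\Psi_{k,r}|B_k(1)|^2\Big\}.$$
Replacing the inner maximum by $Q_k^2$ changes these quantities by $o(a)$ in probability. Indeed, $\max_{k\in\mathcal I}\xi_k'/a$ is tight, and by continuity of $B_k$,
$$l\Big(Q_k^2-\max_{1\le i<l}|B_k(i/l)|^2\Big)=o(l)\quad\text{a.s. as }l\to\infty .$$

*Step 3: the marked point process.* Let $\{(t_i,y_i)\}$ be a Poisson process with intensity $c\,dt\,\beta y^{-\beta-1}dy$. Mark its points with i.i.d. copies of $(\Lambda,\Psi,B)$, and let $\Lambda_i$ and $Y_i$ be the corresponding copies of $\Lambda$ and $Y$. We claim that
$$\{(k/N,\ \eta_k/a,\ \lambda_k,\ \Psi_{k,r},\ B_k):k\in\mathcal I\}$$
converges to the restriction of this marked process to $\{t\le K,\ y>\varepsilon\}$.

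Without the coordinate $\Psi_{k,r}$, this is the Poisson limit theorem for i.i.d. variables. Now condition on $\mathcal I$, with disjoint windows, and on the data of the large blocks. The other $r|\mathcal I|$ blocks in the windows are i.i.d. and conditioned to be small. Their joint law is within total variation distance $r|\mathcal I|\,\mathbb P(\eta>\varepsilon a)$ of the unconditioned product law. This distance tends to $0$ in probability. Under the product law, the $\Psi_{k,r}$ are independent and converge in law to $\Psi$. The claim follows.

*Step 4: case (a).* Here $c=1$ and $\nu/N\to1$. Almost surely no $t_i$ is rational. So whp $\nu\notin\mathcal I$, and no window straddles an endpoint of $NI$, for a given rational interval $I$. By Steps 2 and 3, jointly over such intervals,
$$\max\{\mathcal Y_k/a:k\in\mathcal I,\ k/N\in I\}\Rightarrow\max\{y_iY_i:y_i>\varepsilon,\ t_i\in I\cap(0,1]\}.$$
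Let $\varepsilon\to0$ and use (15). The points $(t_i,y_iY_i)$ form a Poisson process with intensity $\mathbb E[Y^\beta]\,dt\,\beta y^{-\beta-1}dy$. Thus (13) holds with $\beta$ in place of $\alpha$ and $b_n=(\mathbb EY^\beta)^{1/\beta}a_n$. Lemma 9 gives (a).

*Step 5: case (b).* Since $\beta<1$, Karamata's theorem gives
$$\limsup_n\frac1n\,\mathbb E\sum_{k\le KN,\ k\text{ small}}\xi_k\le CK\varepsilon^{1-\beta}.$$
Apply Step 3 with arbitrarily small thresholds, and use $\xi_k=\lambda_k\eta_k$. We may then realise the limit of $S_{\lfloor Nt\rfloor}/n$ as
$$\sigma(t)=\sum_{t_i\le t}y_i\Lambda_i .$$
Moreover, jointly with the marked points, the pairs $(S_{k-1}/n,S_k/n)$ for $k\in\mathcal I$ converge to $(\sigma(t_i-),\sigma(t_i))$. Hence $\xi_k'/n$ converges to
$$J_i=(\sigma(t_i)\wedge1)-(\sigma(t_i-)\wedge1).$$
Since $\Lambda_i>0$, the variable $\mathcal Y_k/n$ converges to $J_iY_i/\Lambda_i$. Let $\varepsilon\to0$ using (15), and then let $K\to\infty$. We obtain
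$$L_n^*/n\Rightarrow\sup_iJ_iY_i/\Lambda_i\le\sup_{t_i\le\zeta}y_iY_i<\infty .$$

By the Poisson mapping theorem, the points $(t_i,\ y_i\Lambda_i,\ Y_i/\Lambda_i)$ have intensity
$$c\,\mathbb E[\Lambda^\beta]\,dt\;\beta z^{-\beta-1}dz\;\mathbb P(\widehat Y\in dw).$$
So the variables $Y_i/\Lambda_i$ are i.i.d. marks of the jumps of $\sigma$, with the law of $\widehat Y$. The nonzero $J_i$, once ranked, are the $P_i$. This proves (b). ∎

## 7. Proof of Theorem 3

*Part (a), sufficiency.* The two conditions give $\mathbb P(\eta>x)\le Cx^{-\alpha}$, and Lemma 6 gives $f(x)\le Cx^{-\alpha}$. By (8), $\mathbb P(M_0>x)\le C'x^{-\alpha}$. Since $\nu\le n$, tightness follows from Lemma 5 and a union bound.

*Part (a), necessity of the tail condition.* Put $l=\lfloor n/(2\mathbb E\xi)\rfloor$, so that $l+1<\nu-r$ whp. Given the environment, the number of visits to $S_{j-1}$ before $T_{S_j}$ is geometric with mean $\eta_j\ge\xi_j$. By the strong Markov property, these numbers are i.i.d. under $\mathbb P$. Hence, uniformly in $x$,
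$$\mathbb P(L_n^*\le x)\le\big(1-\tfrac12\mathbb P(\xi>2x)\big)^l+o(1).$$
Suppose that $w_i:=x_i^\alpha\mathbb P(\xi>2x_i)\to\infty$ along some sequence. Take $n_i=\lceil x_i^\alpha/\sqrt{w_i}\rceil$. Then $\mathbb P(L_{n_i}^*\le x_i)\to0$ while $x_i/n_i^{1/\alpha}\to\infty$. So tightness fails.

*Part (a), necessity of the moment condition.* Suppose that $\mathbb E(\rho\xi)^\alpha=\infty$. For an integer $K\ge2$, use a superscript $K$ for the model in which $\xi$ is replaced by $\xi\wedge K$. That model satisfies (D), with the same $\vartheta$ and $m$. Since $D^K\le D$, (4) shows that $H^K(\infty)\to\infty$ as $K\to\infty$. By Proposition 8,
$$\mathbb P\Big(\max_{1\le j\le l}M_j^K\le xn^{1/\alpha}\Big)\to e^{-c_Kx^{-\alpha}},\qquad\text{where }c_K\to\infty\text{ as }K\to\infty .$$
From the definitions,
$$M_j^K\le|V_j^K|^2+2\big(|V_{j+1}^K|+\sqrt KQ_j\big)^2\le|V_j^K|^2+4|V_{j+1}^K|^2+4KQ_j^2 .$$
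Also $\max_{1\le j\le l}Q_j^2=o(n^{1/\alpha})$ in probability.

Given the environment, $(V_j)$ has the law of $(V_j^K)$ plus an independent centred Gaussian vector. Anderson's inequality [1] states that translating a centred Gaussian vector cannot increase the probability of a symmetric convex set. Therefore
$$\limsup_n\mathbb P\Big(\max_{1\le j\le l+1}|V_j|^2\le xn^{1/\alpha}\Big)\le\limsup_n\mathbb P\Big(\max_{1\le j\le l+1}|V^K_j|^2\le xn^{1/\alpha}\Big)\le e^{-c_K(6x)^{-\alpha}} .$$
Let $K\to\infty$. Since $M_j\ge|V_j|^2$, Lemma 5 shows that $L_n^*/n^{1/\alpha}\to\infty$ in probability.

If $\xi$ and $\rho$ are independent, then $\mathbb E(\rho\xi)^\alpha=\mathbb E\xi^\alpha$. Finiteness of this moment implies (D), so Theorem 1 gives the last assertion of (a).

*Part (b).* Apply Proposition 8 and (14) along subsequences on which $\log(xn^{1/\alpha})$ converges modulo $d$. By Lemma 7, the stated approximation holds with $\tilde p=H(\infty)\,p/\mathbb E\xi$.

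Put $z=\alpha+2\pi i/d$. From (7) and $p_0=(g*w_d)/H(\infty)$, we compute
$$\frac1d\int_0^d\tilde p(t)e^{2\pi it/d}dt=\frac{\Gamma(z)}{m\,\mathbb E\xi}\;\mathbb E\big[\rho^z((\xi+D)^z-D^z)\big]\;\mathbb E\big[\kappa^z-(\rho\Psi)^z;\ \kappa>\rho\Psi\big].\tag{16}$$

Take $\xi\equiv1$ and $A>1$. Let $\rho=A$ with probability $1/(1+A)$, and $\rho=1/A$ otherwise. Then $\alpha=1$, $d=\log A$ and $\mathbb E\rho^z=1$. As $A\to\infty$, we have $z\to1$ and $\mathbb E\rho^{1/2}\to0$. Hence $D\to0$, $\rho\Psi\to0$ and $\kappa\to1$ in probability.

Moreover $|(1+D)^z-D^z|\le|z|$. On $\{\kappa>\rho\Psi\}$ we have $|\kappa^z-(\rho\Psi)^z|\le|z|(\kappa-\rho\Psi)\le|z|$, because $\kappa=1+\rho$ and $\Psi\ge1$. By bounded convergence, the last two expectations in (16) tend to $1$. So for large $A$ the Fourier coefficient (16) is nonzero, and $\tilde p$ is not constant. ∎
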